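# Two coexisting strange attractors in the Hénon family: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedicks and Palmisano proved that the Hénon map has two coexisting strange attractors for a set of parameters of positive area. We give a short proof. An elementary computation near $(a,b)=(2,0)$ shows that, in two affine charts, an iterate of the Hénon map is close to two quadratic maps whose parameters vary independently. The classical theorem on one strange attractor applies to each of them on three quarters of a parameter square, so it applies to both on half of the square.

## 1. Introduction

Let $f_{a,b}(x,y)=(1-ax^2+y,\;bx)$. We call a compact set $\Lambda$ a *strange attractor* of a plane diffeomorphism $f$ if:

- **(S1)** $\Lambda=\bigcap_{j\ge0}f^j(U)$ for a bounded open set $U$ with $f(\overline U)\subset U$;
- **(S2)** $\Lambda$ is the closure of the unstable manifold of a periodic saddle orbit;
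- **(S3)** some $z\in\Lambda$ has forward orbit dense in $\Lambda$, and there are a vector $w$ and $\kappa>0$ with $|Df^j(z)w|\ge e^{\kappa j}$ for all $j\ge0$.

Define the positive constants
$$B_*=\frac{3\pi^2}{\sqrt2},\qquad A_*=\frac{111\pi^2-B_*}{8}.$$

**Theorem 1.** *For a set of parameters $(a,b)\in(0,2)\times(0,1)$ of positive two-dimensional Lebesgue measure, $f_{a,b}$ has two disjoint strange attractors.*

*More precisely, there is $c>0$ such that, for every large odd $n$, there is such a set of area at least $c\,256^{-n}$ on which*
$$a=2-4^{1-n}A_*+O(n16^{-n}),\qquad b=4^{1-n}B_*+O(n16^{-n}).$$
*On this set each of the two attractors consists of $n$ disjoint, cyclically permuted pieces.*

### Previous results

Benedicks and Carleson [BC] obtained one strange attractor for a set of parameters of positive measure. Mora and Viana [MV] and Viana [V] extended this to perturbations of the quadratic family. Coexisting strange attractors in other settings were found by Colli [C] and by Pumariño and Rodríguez [PR].

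The first assertion of Theorem 1 is the main theorem of Benedicks and Palmisano [BP, Theorem 1.6]. Theirs is the only proof I know. It fixes $b$ and works inside the Benedicks–Carleson induction. It follows a critical point to an escape time, captures a second critical point, estimates curvatures to produce two homoclinic tangencies, renormalizes at both, and matches the two resulting sets of values of $a$.

The idea of two simultaneous renormalizations in the Hénon family appears in Berger's "twin babies" [B1]. They are constructed there with puzzle pieces and affine-like representations. One runs through a full family while the other is kept near a prescribed parameter. We use no result of [BP] or [B1].

### What is new

The new ingredient is Proposition 3, which gives two renormalizations with independent parameters, in affine charts. Its proof uses the double-angle formula, the inverse function theorem and Taylor's formula. It needs no dynamically defined critical points, binding periods, homoclinic tangencies or linearizing coordinates. Since the parameters are independent, the two good sets overlap by inclusion–exclusion. The explicit location, periods and area bound in Theorem 1 are by-products. Unlike [BP], we let $b$ vary, and we make no claim about each individual line $b=\text{const}$.

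### The classical input

Like [BP], we rely on the theorem that produces one strange attractor. Put
$$Q_\mu(x,y)=(x^2-\mu,\,0),\qquad p_\mu=\tfrac12\bigl(1-\sqrt{1+4\mu}\bigr).$$
For $\mu$ near $2$ and a diffeomorphism $F$ near $Q_\mu$, let $P$ denote the saddle of $F$ near $(p_\mu,0)$.

**Theorem A** ([BC], [MV], [V]; see also [LV]). *There are a nondegenerate compact interval $I\subset(1.99,2)$ and $\delta,\kappa>0$ with the following property. Let $(F_\mu)_{\mu\in[1,3]}$ be a smooth family of plane diffeomorphisms that is $\delta$-close to $(Q_\mu)$ in $C^3([1,3]\times[-10,10]^2)$. Then there is $E\subset I$ with $|E|\ge\frac34|I|$ such that, for each $\mu\in E$, some $z\in\overline{W^u(P)}$ has forward orbit dense in $\overline{W^u(P)}$ and satisfies*
$$|DF_\mu^j(z)(1,0)|\ge e^{\kappa j}\qquad(j\ge0).$$

The sources write the quadratic family as $(1-\mu x^2,0)$. The homothety $z\mapsto-\mu z$ converts it to $Q_\mu$. The paper [MV] assumes further bounds on the derivative; the setting with only $C^3$-closeness is that of [V] and [LV].

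The theorem is often quoted with only $|E|>0$, but the parameter exclusion proves the relative bound. The interval $I$ is chosen first and $\delta$ afterwards [LV, §2.2]. The excluded proportion of $I$ is at most $C\sum_{j\ge N}e^{-c'j}$ [MV, §12]. Here $C,c'>0$ do not depend on $N$ or on the perturbation, and the starting time $N$ is as large as we wish when $I$ is close to $2$. Density of the orbit costs only a further null set. The same estimate is used in [BP, §7.1].

Sections 2–4 prove Theorem 1. Section 5 proves, for completeness, a standard fact about trapping regions. Section 6 gives a variant that does not use Theorem A.

## 2. A scaling limit at $(a,b)=(2,0)$

For $ab\neq0$, the linear map $(x,y)\mapsto(-ax,-ay/b)$ conjugates $f_{a,b}$ to
$$h_{a,b}(x,y)=(x^2-a+by,\;x),\qquad \det Dh_{a,b}=-b.$$
We work with $h_{a,b}$ from now on. For a large integer $n$, write
$$\varepsilon=4^{1-n},\qquad a=2-\varepsilon A,\qquad b=\varepsilon B.$$

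In Sections 2 and 3, every $O(\cdot)$ is uniform in $n$ and $k$, and uniform when the variables range over a compact set of *complex* values. The functions being estimated are entire, so by Cauchy's estimates the same bounds hold for their derivatives of any fixed order. Note that $\cos\sqrt t$ is an entire function of $t$.

Define polynomials $x_k$ in the variables $(s,x,A,B)$ by
$$x_0=x,\qquad x_1=-2+\varepsilon s,\qquad x_{k+1}=x_k^2-a+bx_{k-1},$$
and put
$$t=s-\frac A3+\frac B{12}-\frac{Bx}4. \tag{1}$$

**Lemma 2.** *For $2\le k\le n$ we have $x_k=2\cos\bigl(2^{k-n}\sqrt t\bigr)+O(n\varepsilon)$.*

*Proof.* The number $\bar x=2-\varepsilon(A+2B)/3$ satisfies $\bar x^2-a+b\bar x=\bar x+O(\varepsilon^2)$. Hence $d_k=\bar x-x_k$ satisfies
$$d_{k+1}=4d_k-d_k^2+O\bigl(\varepsilon|d_k|+\varepsilon|d_{k-1}|+\varepsilon^2\bigr). \tag{2}$$
Direct computation gives
$$x_2=2+\varepsilon(-4s+A+Bx)+O(\varepsilon^2),$$
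$$x_3=2+\varepsilon(-16s+5A+4Bx-2B)+O(\varepsilon^2).$$
So $d_2=O(\varepsilon)$ and $d_3=16\varepsilon t+O(\varepsilon^2)$. In particular the lemma holds for $k=2$.

Put $r_k=4^{k-n}=4^{k-1}\varepsilon$ and $c_k=2-2\cos\sqrt{r_kt}$. Then $c_k=r_kt+O(r_k^2)$, and the double-angle formula gives $c_{k+1}=4c_k-c_k^2$. Let $e_k=|d_k-c_k|/r_k$. Since $r_3=16\varepsilon$, we have $e_3=O(\varepsilon)$.

Suppose that $3\le k<n$ and $e_3,\dots,e_k\le1$. Then $d_{k-1}$, $d_k$ and $c_k$ are $O(r_k)$, and (2) gives
$$d_{k+1}-c_{k+1}=(4-d_k-c_k)(d_k-c_k)+O(\varepsilon r_k).$$
Thus $e_{k+1}\le(1+Cr_k)e_k+C\varepsilon$, with $C$ independent of $k$ and $n$. The same inequality holds at the earlier indices. Since $\sum_{j<n}r_j<1$, we get
$$e_{k+1}\le \exp(C)\,(e_3+Cn\varepsilon)=O(n\varepsilon).$$
For large $n$ this is less than $1$, so the induction continues up to $n$. Therefore $x_k=\bar x-d_k=2-c_k+O(n\varepsilon)$. ∎

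Set $T_n(s,x,A,B)=(x_n,x_{n-1})$. Lemma 2 gives
$$T_n=\Phi(t)+O(n\varepsilon),\qquad \Phi(t)=\bigl(2\cos\sqrt t,\;2\cos\tfrac12\sqrt t\bigr). \tag{3}$$
The first coordinate of $h_{a,b}(x,y)$ is $-2+\varepsilon(x^2/\varepsilon+A+By)$, so we have the exact identity
$$h_{a,b}^n(x,y)=T_n\bigl(x^2/\varepsilon+A+By,\;x,\;A,\;B\bigr). \tag{4}$$

## 3. Two independent renormalizations

The curve $\Phi$ crosses the line $x=0$ at the two heights $y=\pm\sqrt2$. Because of the term $By$ in (4), the returns at these two heights depend on different linear combinations of $A$ and $B$. This is the source of the independence.

**Proposition 3.** *For all large $n$ there are invertible real affine maps $\Pi_n,\psi_n^+,\psi_n^-$ of the plane with the following properties. Write $\mu=(\mu_+,\mu_-)$ and $h=h_{\Pi_n(\mu)}$.*

**(a)** *The maps $F^\pm_\mu=(\psi_n^\pm)^{-1}\circ h^n\circ\psi_n^\pm$ satisfy*
$$F_\mu^\pm(u,w)=(u^2-\mu_\pm,\;0)+O(n2^{-n})$$
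*in the $C^3$ norm on every compact set of the variables $(\mu_+,\mu_-,u,w)$.*

**(b)** *We have $\Pi_n(\mu)=(2-\varepsilon A_*,\,\varepsilon B_*)+O(n\varepsilon^2)$, and $|\det D\Pi_n|$ is a fixed positive multiple of $\varepsilon^4$.*

**(c)** *Let $K\subset\mathbb R^2$ be compact. The set $\psi_n^\pm(K)$ tends to the point $(0,\pm\sqrt2)$ as $n\to\infty$. For large $n$, all $\mu\in K$ and $0<k<n$, the sets $h^k(\psi_n^\pm(K))$ lie in $\{|x|>1/3\}$.*

*Proof.* **Step 1: two periodic points.** Let $t_+=(7\pi/2)^2$ and $t_-=(5\pi/2)^2$. Then
$$\Phi(t_\pm)=(0,\pm\sqrt2),\qquad v_\pm:=\Phi'(t_\pm)=(\rho_\pm,\tau_\pm)\quad\text{with }\rho_\pm\ne0.$$
The two linear forms
$$L_\pm(A,B)=\tfrac23A+\bigl(\tfrac1{12}\pm\sqrt2\bigr)B$$
are independent, and $L_\pm(A_*,B_*)=t_\pm$.

We look for parameters at which $h_{a,b}^n$ fixes two points $(0,y^+)$ and $(0,y^-)$. By (4), this is the system
$$T_n(A+By^\pm,0,A,B)=(0,y^\pm) \tag{5}$$
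of four real equations in $(A,B,y^+,y^-)$. By (1) and (3), it is $O(n\varepsilon)$-close in $C^1$ to the system
$$\Phi\bigl(\tfrac23A+(\tfrac1{12}+y^\pm)B\bigr)=(0,y^\pm),$$
which has the solution $(A_*,B_*,\sqrt2,-\sqrt2)$.

This solution is nondegenerate. Indeed, the linearized equations are
$$\bigl(L_\pm(\dot A,\dot B)+B_*\dot y^\pm\bigr)\,v_\pm=(0,\dot y^\pm).$$
Since $\rho_\pm\ne0$, the scalar factors vanish. Hence $\dot y^\pm=0$, then $L_\pm(\dot A,\dot B)=0$, and so $\dot A=\dot B=0$. By the inverse function theorem, (5) has for large $n$ a real solution
$$(A_n,B_n,y_n^+,y_n^-)=(A_*,B_*,\sqrt2,-\sqrt2)+O(n\varepsilon).$$

**Step 2: magnification.** Substitute
$$(A,B)=(A_n,B_n)+\varepsilon(\alpha,\beta),\qquad (x,y)=(0,y_n^\pm)+\varepsilon(X,Y).$$
The argument of $T_n$ in (4) becomes
$$\zeta_n^\pm+\varepsilon\bigl(X^2+\alpha+\beta y_n^\pm+B_nY+\varepsilon\beta Y,\;X,\;\alpha,\;\beta\bigr), \tag{6}$$
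where $\zeta_n^\pm=(A_n+B_ny_n^\pm,\,0,\,A_n,\,B_n)$.

By (5), $T_n(\zeta_n^\pm)=(0,y_n^\pm)$ exactly. By (1) and (3), the second derivatives of $T_n$ are $O(1)$, and
$$DT_n(\zeta_n^\pm)=v_\pm\Bigl(ds-\tfrac{B_*}4\,dx-\tfrac13\,dA+\tfrac1{12}\,dB\Bigr)+O(n\varepsilon).$$
Taylor's formula now shows that, in the coordinates $(X,Y)$, the map $h_{a,b}^n$ is
$$(X,Y)\longmapsto\Bigl(X^2-\tfrac{B_*}4X+B_*Y+L_\pm(\alpha,\beta)\Bigr)v_\pm+O(n\varepsilon). \tag{7}$$

**Step 3: completing the square.** Write $(X,Y)=\xi v_\pm+(0,\eta)$ and put $m_\pm=\frac12B_*(\tau_\pm-\rho_\pm/4)$. Then (7) reads
$$(\xi,\eta)\longmapsto\bigl(\rho_\pm^2\xi^2+2m_\pm\xi+B_*\eta+L_\pm(\alpha,\beta),\;0\bigr)+O(n\varepsilon).$$
Finally, set
$$u=\rho_\pm^2\xi+m_\pm,\qquad w=2^n\eta,\qquad \mu_\pm=m_\pm^2-m_\pm-\rho_\pm^2L_\pm(\alpha,\beta).$$
Since $\eta=2^{-n}w$ and $2^nn\varepsilon=4n2^{-n}$, the map becomes
$$(u,w)\longmapsto(u^2-\mu_\pm,\,0)+O(n2^{-n}).$$

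The forms $L_\pm$ are independent, so $(\alpha,\beta)\mapsto(\mu_+,\mu_-)$ is an affine bijection. It does not depend on $n$. Let $\Pi_n:\mu\mapsto(a,b)$ and $\psi_n^\pm:(u,w)\mapsto(x,y)$ be the affine maps defined by our substitutions. This proves (a), (b) and the first part of (c).

For the rest of (c), take a starting point in $\psi_n^\pm(K)$. By (6), $s$ is bounded and $t=t_\pm+O(n\varepsilon)$. Thus $x_1=-2+O(\varepsilon)$, and Lemma 2 gives
$$x_k=2\cos\bigl(2^{k-n}\sqrt{t_\pm}\bigr)+O(n\varepsilon)\qquad(2\le k<n).$$
Among the numbers $2\cos(2^{-j}\sqrt{t_\pm})$ with $j\ge1$, the smallest in modulus is $2\cos(7\pi/16)=0.390\ldots>1/3$. ∎

## 4. Proof of Theorem 1

Let $I$ be the interval of Theorem A. For $\nu\in I$ put
$$R_\nu=\{(x,y):\ |x|\le1+\nu/2,\ |y|\le1\}.$$
We use the following standard fact about orientation-reversing maps, proved in Section 5.

**Lemma 4.** *There is $\delta'>0$ with the following property. Let $\nu\in I$, and let $F$ be a plane diffeomorphism with constant Jacobian in $(-1,0)$ that is $\delta'$-close to $Q_\nu$ in $C^1([-3,3]^2)$. Then*
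$$F(R_\nu)\subset\operatorname{int}R_\nu\qquad\text{and}\qquad\bigcap_{j\ge0}F^j(R_\nu)=\overline{W^u(P)}.$$

Let $n$ be large and odd. Since $A_*,B_*>0$, Proposition 3(b) gives $\Pi_n([1,3]^2)\subset(0,2)\times(0,1)$. For these parameters the maps $F_\mu^\pm$ are diffeomorphisms with constant Jacobian $(-b)^n\in(-1,0)$. By Proposition 3(a) and Lemma 4, for every $\mu\in I^2$ the set
$$\Lambda_\mu^\pm=\bigcap_{j\ge0}(F_\mu^\pm)^j(R_{\mu_\pm})$$
satisfies (S1) and (S2) for $F_\mu^\pm$.

**The two good sets overlap.** Let $G_\pm$ be the set of $\mu\in I^2$ for which $F_\mu^\pm$ has a point $z$ as in Theorem A.

These sets are measurable. For $z\in R_{\mu_\pm}$, both $\Lambda_\mu^\pm$ and the closure of the forward orbit of $z$ are Hausdorff limits of compact sets that depend continuously on $(\mu,z)$. So the pairs $(\mu,z)$ for which these two sets coincide and the derivative inequalities hold form a Borel set. Its projection $G_\pm$ is analytic, hence Lebesgue measurable.

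By Proposition 3(a), Theorem A applies to the family $\mu_+\mapsto F^+_{(\mu_+,\mu_-)}$ for every fixed $\mu_-\in I$. It also applies to $\mu_-\mapsto F^-_{(\mu_+,\mu_-)}$ for every fixed $\mu_+\in I$. Fubini's theorem gives $|G_\pm|\ge\frac34|I|^2$, and therefore
$$|G_+\cap G_-|\ge\tfrac12|I|^2.$$
By Proposition 3(b), the set $\Pi_n(G_+\cap G_-)$ has the area and location stated in Theorem 1.

**From $h^n$ to $h$.** Fix $\mu\in G_+\cap G_-$ and let $h=h_{\Pi_n(\mu)}$. The sets $\Gamma^\pm=\psi_n^\pm(\Lambda_\mu^\pm)$ are strange attractors of $h^n$. By Proposition 3(c) they are disjoint, and neither meets $h^k(\Gamma^+\cup\Gamma^-)$ for $0<k<n$. Since $h$ is injective, the $2n$ sets $h^k(\Gamma^\pm)$, $0\le k<n$, are pairwise disjoint.

It remains to check that each of the two sets $\bigcup_{k=0}^{n-1}h^k(\Gamma^\pm)$ is a strange attractor of $h$. Property (S2) is immediate. Property (S3) holds with the same point, exponent $\kappa/n$ and a rescaled vector, because $Dh$ is bounded on compact sets.

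For (S1), let $U$ be the trapping region of $\Gamma^\pm$ for $h^n$. Choose open sets $U_0,\dots,U_{n-1}=U$ with $h^n(\overline U)\subset U_0$ and $\overline{U_k}\subset U_{k+1}$. Then $V=\bigcup_k h^k(U_k)$ satisfies $h(\overline V)\subset V$ and $\bigcap_jh^j(V)=\bigcup_kh^k(\Gamma^\pm)$. ∎

## 5. Proof of Lemma 4

This is the usual area argument, which goes back to [BC]. See [K] for the history and for the harder orientation-preserving case.

Write $r=1+\nu/2$, $R=R_\nu$ and $\Omega=\bigcap_jF^j(R)$. We use that the local invariant manifolds of $P$ depend continuously on the map in the $C^1$ topology, including at the noninvertible map $Q_\nu$ [PT, Appendices 1 and 4]. All closeness requirements below are uniform in $\nu$, since $I$ is compact.

Since $\nu<r$ and $r^2-\nu<r$, we have $F(R)\subset\operatorname{int}R$. Hence $\overline{W^u(P)}\subset\Omega$. We prove the reverse inclusion.

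**Backward orbits return to a central strip.** The manifold $W^s(P)$ contains two nearly vertical arcs $S,S'$ crossing $R$ near $x=p_\nu\approx-1$ and $x=-p_\nu$, with $R\cap F^{-1}(S)=S\cup S'$. Let $M$ be the closed part of $R$ between them.

The map $F$ sends $R\setminus M$ to the right of $S$. So a backward orbit in $\Omega$ that avoids $M$ stays to the right of $S'$. This is impossible: $x^2-\nu<x$ on $[0.9,r]$, so $F$ decreases $x$ there by a definite amount. Thus every backward orbit in $\Omega$ visits $M$ infinitely often.

**In this strip, $\Omega$ lies between two unstable arcs.** Let $J=[-1.96,1.8]$. The inverse branch $g(x)=-\sqrt{x+\nu}$ maps $J$ into its interior. It is decreasing, and it has no 2-cycle because the 2-cycle of $x^2-\nu$ contains a positive point. So $g^k(J)$ shrinks to $p_\nu$. Iterating the local unstable manifold a fixed number of times, we find that $W^u(P)$ contains a nearly horizontal graph $\gamma$ over $J$ through $P$.

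Let $\ell$ be the vertical line over a point $x_0\in J$. The set $R\cap F^{-1}(\ell)$ consists of two nearly vertical arcs $\ell_\pm$ near $x=\pm\sqrt{x_0+\nu}$. Along them, the second component of $F=(F_1,F_2)$ has derivative $\det DF/\partial_xF_1$ with respect to $y$. So $F$ preserves the vertical order on $\ell_-$ and reverses it on $\ell_+$.

The segments $F(\ell_\pm)$ are disjoint and vary continuously with $x_0$. After reflecting $y$ if necessary, we may assume that $F(\ell_-)$ lies above $F(\ell_+)$ for all $x_0\in J$. Note that $F(\gamma\cap\ell_-)=\gamma\cap\ell$.

Suppose that $z\in\Omega\cap\ell$ lies strictly above $\gamma$. Then $F^{-1}(z)$ lies on $\ell_-$, and it is again a point of $\Omega$ over $J$ strictly above $\gamma$. Repeating this, the whole backward orbit of $z$ follows the branch $g$. Since $g^k(J)$ shrinks to $p_\nu$, all points of this backward orbit are close to $P$. Hence $z\in W^u_{\rm loc}(P)\subset\gamma$, a contradiction. So no point of $\Omega$ over $J$ lies above $\gamma$.

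If $|x_0|\le1.1$, then $\ell_+$ also lies over $J$, since $\sqrt{3.1}<1.8$. By the order reversal, no point of $\Omega\cap\ell$ lies below the point $F(\gamma\cap\ell_+)$. These points form a graph $\gamma'\subset W^u(P)$ over $[-1.1,1.1]$. Thus $\Omega\cap M$ is contained in the closed region $D$ bounded by $\gamma,\gamma',S$ and $S'$.

**Conclusion.** Let $z\in\Omega$. Then $z\in F^j(D)$ for infinitely many $j$. The area of $F^j(D)$ tends to zero, so the distance from $z$ to $F^j(\partial D)$ tends to zero along these $j$. But $F^j(\partial D)\subset W^u(P)\cup F^j(S\cup S')$, and $F^j(S\cup S')$ shrinks to $P$. Hence $z\in\overline{W^u(P)}$. ∎

## 6. A variant: two SRB measures

This section is not needed for Theorem 1. Proposition 3 can also be combined with the following theorem, in which the relative measure is part of the published statement.

**Theorem B** (Berger [B2, Main Theorem]). *For every $\theta>0$ there are $\mu_0<2$ and $\delta>0$ with the following property. If $Z:\mathbb R^3\to\mathbb R^2$ has $C^2$ norm less than $\delta$, then $Q_\mu+Z(\cdot,\mu)$ has a physical SRB measure for all $\mu$ in a subset of $[\mu_0,2]$ of relative measure greater than $1-\theta$.*

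**Theorem 5.** *For a set of $(a,b)\in(0,2)\times(0,1)$ of positive area, $f_{a,b}$ has two ergodic SRB measures with disjoint compact supports. Each support satisfies* (S3) *and attracts a nonempty open set, so it is a strange attractor in the sense of* [MV].

*Proof.* Take $\theta=1/4$, $I'=[\mu_0,2]$, $K=[-3,3]^2$ and $n$ large. Let $G'_\pm$ be the set of $\mu\in I'\times I'$ for which $F^\pm_\mu$ has an ergodic SRB measure supported in $K$. By [LY], these are the ergodic measures whose entropy is positive and equal to their largest Lyapunov exponent. This is a Borel condition on the pair (parameter, measure), so $G'_\pm$ is analytic and hence measurable.

Fix $\mu_\mp\in I'$. Let $Z$ be $F_\mu^\pm-Q_{\mu_\pm}$ multiplied by a fixed cutoff function equal to $1$ near $K\times I'$. Every invariant probability measure of the resulting map is supported in $K$, where the map agrees with $F_\mu^\pm$. Ergodic components of SRB measures are SRB. So Theorem B and Fubini's theorem give $|G'_+\cap G'_-|\ge\frac12|I'|^2$. For $\mu$ in this intersection, transport the two measures by $\psi_n^\pm$ and average over $n$ iterates of $h$. This gives two ergodic SRB measures of $h$, whose supports are disjoint by Proposition 3(c).

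Let $\sigma$ be one of them and $\Lambda$ its support. The theorems of Birkhoff and Oseledets give (S3). Since $h$ contracts area, $\sigma$ is hyperbolic. Almost every local unstable manifold lies in $\Lambda$, because the conditional densities are positive [LY]. Each single stable or unstable manifold has measure zero, since $\sigma$ has no atoms.

We can therefore choose two nearby typical points of one Pesin block on different stable and different unstable manifolds. Their four local manifolds bound a quadrilateral $D$. The sets $h^j(\partial D)$ approach $\Lambda$ uniformly, and the area of $h^j(D)$ tends to zero. Hence $\Lambda$ attracts all of $D$. ∎

**Sources of the method.** Rescaling a return map to the quadratic family is classical [PT, Chapter 3]. Lemma 2 is a two-dimensional form of the scaling limit at a preperiodic critical point studied by Eckmann and Epstein [EE]. The use of high parameter density to force two good sets to meet is taken from [BP].
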